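\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\N}{\tilde N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Endpoint extrapolation for elliptic systems under the integral $p$-ellipticity condition and the threshold $p_0=4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dindo\v s, Li and Pipher proved that solvability of the $L^q$ Dirichlet problem for an elliptic system on a Lipschitz domain extrapolates to $q\le p<p_*=p_0(n-1)/(n-2)$, where $p_0$ is the critical exponent of their integral $p$-ellipticity condition. We study the endpoint $p_*$, with no pointwise $p$-ellipticity assumed.

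For systems without drift we prove a restricted weak type estimate at $p_*$, whatever the value of $p_0$. The strong estimate depends on $p_0$. It holds when $p_0\ge4$, even with a small drift. For every $p_0\in(2,4)$ it fails for some system in each sufficiently high dimension.
\end{abstract}

\section{Introduction}

This paper concerns the range of solvability of the Dirichlet problem for second order systems with bounded measurable coefficients. Let $\Omega\subset\R^n$, $n\ge3$, be a bounded Lipschitz domain or the region above a Lipschitz graph, and let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. We consider
\begin{equation}
(\mathcal Lu)_\alpha=\partial_h(A^{hk}_{\alpha\beta}(x)\partial_ku^\beta)+B^h_{\alpha\beta}(x)\partial_hu^\beta,\qquad u:\Omega\to\C^m,
\end{equation}
where $|A|\le\Lambda$, $|B|\lesssim\delta^{-1}$ and, for some $\lambda>0$,
\begin{equation}\label{ell}
\re\int_\Omega\ip{A\nabla v}{\nabla v}\,dx\ge\lambda\int_\Omega|\nabla v|^2dx,\qquad v\in W^{1,2}_0(\Omega;\C^m).
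\end{equation}

For a real scalar equation, the maximum principle carries solvability from $L^q$ to every $L^p$ with $p>q$. Systems have no such principle. Shen \cite{S} showed that solvability nevertheless extrapolates to $p<\frac{2(n-1)}{n-2}+\varepsilon$. For complex scalar equations, Dindo\v s and Pipher \cite{DP2} obtained a range governed by $p$-ellipticity, a pointwise condition introduced in \cite{CD,DP1} and rooted in the work of Cialdea and Maz'ya on $L^p$-dissipativity \cite{CM}.

Dindo\v s, Li and Pipher \cite{DLP} treated systems, and found that an integral condition suffices. Put $\tau=\tau_p=1-2/p$ and
\begin{equation}
\mathcal Q_p(v)=\re\int_\Omega\Big\langle A\Big(\nabla v-\tau\frac v{|v|}\nabla|v|\Big),\ \nabla v+\tau\frac v{|v|}\nabla|v|\Big\rangle\,dx.
\end{equation}
The tensor $A$ satisfies the {\bf integral $p$-ellipticity} condition if, for some $c>0$, we have $\mathcal Q_p(v)\ge c\|\nabla v\|_2^2$ on $W^{1,2}_0(\Omega;\C^m)$. Let
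\[
p_0=\sup\{p:\ A\text{ satisfies the integral $p$-ellipticity condition}\},\qquad p_*=\frac{p_0(n-1)}{n-2}.
\]
Always $p_0>2$. According to \cite[Theorem 1.2]{DLP}, if the $L^q$ Dirichlet problem is solvable for some $1<q<p_*$, then so is the $L^p$ problem for $q\le p<p_*$, provided $\delta|B|$ is smaller than a constant that depends on $p$. In a bounded domain the smallness is needed only near the boundary.

If $p_0=\infty$, or in dimension two, this range is already $[q,\infty)$. We therefore assume $p_0<\infty$ and ask what happens at $p_*$. The form $\mathcal Q_{p_0}$ is nonnegative but not coercive. The constants in the estimates of \cite{DLP} degenerate as $p\uparrow p_*$, and so does the gain from Gehring's lemma. Our first theorem reaches the endpoint.

\begin{theorem}[\textbf{Endpoint extrapolation}]\label{T1}
Assume that the $L^q$ Dirichlet problem for $\mathcal L$ is solvable for some $1<q<p_*$.
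\begin{itemize}
\item[(i)] If $B=0$, then for every value of $p_0\in(2,\infty)$ the energy solution $u$ with datum $f$ satisfies
\begin{equation}\label{rwt}
\|\N(u)\|_{L^{p_*,\infty}(\partial\Omega)}\le C\|f\|_{L^{p_*,1}(\partial\Omega)}.
\end{equation}
\item[(ii)] If $p_0\ge4$, there are $\varepsilon,K>0$, depending only on $n,m,p_0,\lambda,\Lambda$ and $\Omega$, with the following property. Suppose that $\delta|B|\le K$ in $\Omega$, or just near $\partial\Omega$ if $\Omega$ is bounded. Then the $L^p$ Dirichlet problem is solvable for all $q\le p<p_*+\varepsilon$.
\end{itemize}
\end{theorem}

Here $\N$ is the averaged nontangential maximal function; see Section \ref{S2}. In (ii) a single bound on the drift serves for the whole range. Our second theorem shows that the number $4$ cannot be lowered, and that below it the weak space in \eqref{rwt} is optimal on the Lorentz scale.

\begin{theorem}[\textbf{Sharpness of the threshold}]\label{T2}
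Let $2<p_0<4$. For every sufficiently large $n$ there is a bounded, smooth, real tensor $A$ on $\R^n_+$, with $m=4(n-1)$, such that:
\begin{itemize}
\item[(i)] $A$ satisfies \eqref{ell} and has critical exponent $p_0$;
\item[(ii)] the $L^2$ Dirichlet problem for $\dv A\nabla$ is solvable;
\item[(iii)] for some datum in $C_c^\infty(\R^{n-1};\R^m)$, the energy solution $u$ has $\N(u)\notin L^{p_*,s}$ for every $s<\infty$. In particular the $L^{p_*}$ Dirichlet problem is not solvable.
\end{itemize}
\end{theorem}

Thus the interval $[q,p_*)$ of \cite{DLP} can be closed, for all systems with critical exponent $p_0$ and in all dimensions, \emph{if and only if $p_0\ge4$}. Two questions are left open. We do not know whether examples as in Theorem \ref{T2} exist in every dimension $n\ge3$, or whether the space $L^{p_*,1}$ in \eqref{rwt} can be enlarged.

The integral condition gives no sign to the integrand of $\mathcal Q_{p_0}$, so one cannot simply restrict it to a level set or an annulus. We instead apply $\mathcal Q_{p_0}\ge0$ to perturbations of the solution, obtained from auxiliary boundary value problems. In Section \ref{S3} one perturbation bounds the capacity of level sets. A second one, available when $p_0\ge4$, lowers the energy by a definite amount at each doubling scale. Theorem \ref{T1} follows in Section \ref{S4}. Section \ref{S5} proves Theorem \ref{T2}, and Section \ref{S6} contains an application to homogenization.

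\section{The integral condition and the Dirichlet problem}\label{S2}

Inner products are linear in the first variable, and $|\xi|$ is the Hilbert--Schmidt norm of a matrix $\xi$. We write
\[
\fa(f,g)=\int\ip{A\nabla f}{\nabla g}\,dx,\qquad J_sf=|f|^{s-2}f.
\]
We need the following form of facts from \cite[Section 2]{DLP}.

\begin{lemma}\label{Ldiss}
Assume \eqref{ell} and let $2<p<\infty$. Then $p\le p_0$ if and only if $\re\fa(f,J_pf)\ge0$ for all $f\in C_c^\infty(\Omega;\C^m)$. In that case, for $2\le s\le p$ and every Lipschitz $f$ with compact support in $\Omega$,
\begin{equation}\label{diss}
\re\fa(f,J_sf)\ge\lambda\Big(1-\frac{\tau_s}{\tau_p}\Big)\int|f|^{s-2}|\nabla f|^2 .
\end{equation}
\end{lemma}

\begin{proof}
If $v=|f|^{s/2-1}f$, then $f=|v|^{-\tau_s}v$ and $J_sf=|v|^{\tau_s}v$. Hence $\re\fa(f,J_sf)=\mathcal Q_s(v)$, and also $|\nabla v|^2\ge|f|^{s-2}|\nabla f|^2$. The functions $v$ arising from $f\in C_c^\infty$ are dense in $W^{1,2}_0$. Indeed, to approximate $v\in C_c^\infty$, take $f=\phi(j|v|)|v|^{-\tau_s}v$ and let $j\to\infty$, where $\phi\ge0$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. Moreover $\mathcal Q_s$ is continuous on $W^{1,2}_0$, since $\nabla v=0$ a.e.\ on $\{v=0\}$. So the stated condition is equivalent to $\mathcal Q_p\ge0$.

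Condition \eqref{ell} implies the Legendre--Hadamard condition, so $\mathcal Q_s(v)$ is a concave quadratic function of $\tau_s$. If $p\le p_0$, this gives $\mathcal Q_s\ge0$ for $2\le s<p$, and hence $\mathcal Q_p\ge0$. Conversely, $\mathcal Q_p\ge0$ gives $\mathcal Q_s(v)\ge\lambda(1-\tau_s/\tau_p)\|\nabla v\|_2^2$ for $2\le s\le p$.
\end{proof}

Let $\sigma$ be surface measure, $\Delta(Q,r)=B(Q,r)\cap\partial\Omega$, and $\Gamma(Q)=\{x\in\Omega:|x-Q|<(1+a)\delta(x)\}$ for a fixed $a>0$. Set
\[
u_2(x)=\Big(\fint_{B(x,\delta(x)/2)}|u|^2\Big)^{1/2},\qquad \N(u)(Q)=\sup_{x\in\Gamma(Q)}u_2(x).
\]
As in \cite{DLP}, the $L^p$ Dirichlet problem is \emph{solvable} if each $f\in L^p\cap\dot B^{2,2}_{1/2}(\partial\Omega)$ has a unique energy solution $u$, and $\|\N(u)\|_p\le C\|f\|_p$. Here an energy solution is a weak solution with $\nabla u\in L^2(\Omega)$ and trace $f$.

Let $\dot W^{1,2}_0(\Omega)$ be the completion of $C_c^\infty(\Omega)$ in the norm $\|\nabla\psi\|_2$. On this space we have Hardy's inequality $\|\psi/\delta\|_2\le C\|\nabla\psi\|_2$. H\"older's inequality and Fubini's theorem give
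\begin{equation}\label{fub}
\int_{\partial\Omega}\N(\psi)^s\,d\sigma\le C\int_\Omega\frac{|\psi|^s}{\delta}\quad(s\ge2),\qquad
\int_{\Omega\cap B(Q,r)}|\psi|\le Cr\int_{\Delta(Q,Cr)}\N(\psi)\,d\sigma .
\end{equation}
As observed in \cite{S}, the first of these and the inequalities of Hardy and Sobolev imply, for $2_*=\frac{2(n-1)}{n-2}$,
\begin{equation}\label{Nsob}
\|\N(\psi)\|_{2_*}^{2_*}\le C\|\psi/\delta\|_2\,\|\psi\|_{2n/(n-2)}^{n/(n-2)}\le C\|\nabla\psi\|_2^{2_*},\qquad\psi\in\dot W^{1,2}_0(\Omega).
\end{equation}

\section{Regularity of solutions at the critical exponent}\label{S3}

In this section $p=p_0$ and $J=J_p$. The only property of $p$ that we use is \eqref{diss}. We identify $\C^m$ with $\R^{2m}$ and take real parts of inner products, so the system is real.

The balls $B_r=B(Q,r)$ are centered at a point $Q\in\partial\Omega$. If $\Omega$ is bounded, their radii are small enough that $\Omega$ is a graph domain inside them. We assume $\delta|B|\le K$ in these balls, with $K$ small. A \emph{null solution} in $B_R$ is a weak solution $u\in W^{1,2}(\Omega\cap B_R)$ of $\mathcal Lu=0$ with zero trace on $\partial\Omega\cap B_R$. We extend it by zero and put
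\[
\Phi(r)=\Phi_u(r)=r^{n-2}\Big(\fint_{B_r}|u|^2\Big)^{p/2}.
\]

\subsection{Preliminary estimates}

We call $u$ a \emph{regular solution} in $B_R$ if there is a smooth open set $D\Subset\Omega$ such that $A,B,u\in C^\infty(\overline D)$, $u=0$ on $\R^n\setminus D$, and $\mathcal Lu=0$ in $D\cap B_R$. Here we require \eqref{diss} only for Lipschitz functions vanishing outside $D$. No constant will depend on $D$ or on the smoothness of the coefficients.

\begin{lemma}\label{Lapp}
A null solution in $B_{2R}$ is the weak limit in $W^{1,2}(B_R)$ of regular solutions in $B_R$, for operators with the same $\lambda,\Lambda,p$ and with $2K$ in place of $K$.
\end{lemma}

\begin{proof}
Let $U=\Omega\cap B_{2R}$ and take $\eta\in C_c^\infty(B_{2R})$ equal to $1$ on $B_R$. Then $\mathcal L(\eta u)=\dv G_1+G_0$, where $G_0,G_1\in L^2$ vanish on $B_R$. Approximate these in $L^2$ by $G_{0,j},G_{1,j}\in C_c^\infty(U\setminus\overline{B_R})$. Exhaust $U$ by smooth open sets $D_j\Subset U$, and mollify the coefficients at a scale much smaller than $\operatorname{dist}(D_j,\partial U)$. Mollification is an average of translations, so it preserves \eqref{diss} on $D_j$.

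By Hardy's inequality the resulting operators $\mathcal L_j$ are uniformly coercive. The solutions $u_j\in W^{1,2}_0(D_j)$ of $\mathcal L_ju_j=\dv G_{1,j}+G_{0,j}$ are smooth on $\overline{D_j}$ and bounded in $W^{1,2}_0(U)$. Every weak limit solves the same problem as $\eta u$, and hence equals $\eta u$.
\end{proof}

The first two estimates of the next lemma are essentially those of \cite[Section 3]{DLP}; see also \cite{DP1,FMZ}.

\begin{lemma}\label{Lcac}
Let $2\le s<p$, and let $K$ be small depending on $s$. Let $u$ be a regular solution in $B_R$, where we allow the more general equation $\mathcal Lu=Vu$ with a smooth scalar $V\ge0$. For every Lipschitz $\eta\ge0$ with compact support in $B_R$,
\begin{equation}\label{cac}
\int\eta^s\big(|u|^{s-2}|\nabla u|^2+|u|^s\delta^{-2}\big)\le C\int\eta^{s-2}|\nabla\eta|^2|u|^s .
\end{equation}
Moreover,
\begin{equation}\label{rh}
\Big(\fint_{B_{3R/4}}|u|^{\frac{sn}{n-2}}\Big)^{\frac{n-2}{sn}}\le C\fint_{B_R}|u| .
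\end{equation}
If $B=0$ and $\eta_R\in C_c^\infty(B_{5R/8})$ is a standard cutoff equal to $1$ on $B_{R/2}$, then
\begin{equation}\label{crit}
\fa(\eta_Ru,J(\eta_Ru))+\int\eta_R^p\,V|u|^p\le C\Phi_u(R).
\end{equation}
The constants do not depend on $V$.
\end{lemma}

\begin{proof}
For $2\le s\le p$ the product rule gives
\begin{equation}\label{comm}
|\fa(\eta u,J_s(\eta u))-\fa(u,\eta^sJ_su)|\le C\int\eta^{s-1}|\nabla\eta||u|^{s-1}|\nabla u|+\eta^{s-2}|\nabla\eta|^2|u|^s .
\end{equation}
Test the equation with $\eta^sJ_su$ and apply \eqref{diss} to $\eta u$. The potential term has a favorable sign. The drift term is absorbed using Hardy's inequality for $|\eta u|^{s/2}$, which also controls $\int\eta^s|u|^s\delta^{-2}$. This proves \eqref{cac}.

Sobolev's inequality now gives a reverse H\"older inequality from $L^s$ to $L^{sn/(n-2)}$ on all balls whose doubles lie in $B_R$. The usual convexity argument, as in \cite[Theorem 2.4]{S}, lowers the exponent on the right to $1$. This proves \eqref{rh}.

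Finally, by the equation, the left side of \eqref{crit} is at most the right side of \eqref{comm} with exponent $p$ and $\eta=\eta_R$. Fix $s\in[2,p)$ with $2p-s\le sn/(n-2)$. Write $|u|^{p-1}|\nabla u|=|u|^{p-s/2}\cdot|u|^{s/2-1}|\nabla u|$, and apply the Cauchy--Schwarz inequality, \eqref{cac} and \eqref{rh}.
\end{proof}

By Lemma \ref{Lapp}, a null solution in $B_{2R}$ satisfies, with $M=\fint_{B_R}|u|$,
\begin{equation}\label{loc}
\int_{B_{R/2}}\big(|\nabla u|^2+R^{-2}|u|^2\big)\le CR^{n-2}M^2,\qquad\int_{\Omega\cap B_{R/2}}|u|^s\delta^{-2}\le CR^{n-2}M^s .
\end{equation}

\subsection{An estimate for level sets}

\begin{proposition}\label{Pcap}
Let $B=0$ and let $u$ be a null solution in $B_{2R}$. For each $k>0$ there is a nonnegative $\psi\in\dot W^{1,2}_0(\Omega)$ such that
\[
|u|\le k+\psi\quad\text{a.e.\ in }B_{R/2},\qquad\int|\nabla\psi|^2\le Ck^{2-p}\Phi(R).
\]
\end{proposition}

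\begin{proof}
By Lemma \ref{Lapp}, weak compactness and Rellich's theorem, we may assume that $u$ is regular in $B_R$. Let $G_k=\{|u|>k\}\cap B_{R/2}$, and let $\capa$ denote capacity relative to $\Omega$. We claim that
\begin{equation}\label{cap}
\capa G_k\le Ck^{-p}\Phi_u(R).
\end{equation}

Let $F\subset G_k$ be compact, with capacity $\gamma>0$. The function $\eta_R|u|/k$ is admissible for $F$, so \eqref{cac} gives
\begin{equation}\label{cap2}
k^2\gamma\le CR^{-2}\int_{B_R}|u|^2.
\end{equation}
The equilibrium measure of $F$ has mass $\gamma$, and has norm $\gamma^{1/2}$ in the dual of $\dot W^{1,2}_0(\Omega)$. Mollifying it, we get $0\le\rho\in C_c^\infty(G_k)$ with
\[
\int\rho=\gamma,\qquad\int\rho|h|\le2\gamma^{1/2}\|\nabla h\|_2\quad\text{for all }h\in\dot W^{1,2}_0(\Omega).
\]
Put $V=\lambda k\rho/(16|u|)$ and let $h\in W^{1,2}_0(D)$ solve $\mathcal Lh-Vh=Vu$. Testing with $h$ gives $\|\nabla h\|_2^2\le\frac k{16}\int\rho|h|$. Therefore
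\begin{equation}\label{hsmall}
\|\nabla h\|_2\le k\gamma^{1/2}/8,\qquad\int\rho|h|\le k\gamma/4.
\end{equation}

The function $z=u+h$ is a regular solution of $\mathcal Lz=Vz$ in $B_R$. By Sobolev's inequality, \eqref{hsmall} and \eqref{cap2}, we have $\Phi_z(R)\le C\Phi_u(R)$. The first term of \eqref{crit} is nonnegative by \eqref{diss}, so
\[
\int V|z|^p\le C\Phi_u(R).
\]
By \eqref{hsmall}, at least half of the mass of $\rho$ lies in $\{|h|\le k/2\}$. On that part of $\supp\rho$ we have $|z|\ge|u|/2$, and so $V|z|^p\ge ck^p\rho$. Thus $k^p\gamma\le C\Phi_u(R)$, which proves \eqref{cap}.

Now let $\psi_i$ be the equilibrium potential of $G_{2^ik}$ and take $\psi=\sum_{i\ge0}2^{i+1}k\psi_i$. Then $|u|\le k+\psi$ a.e.\ in $B_{R/2}$, and $\|\nabla\psi\|_2\le C\Phi(R)^{1/2}\sum_i(2^ik)^{1-p/2}$. The series converges because $p>2$.
\end{proof}

\subsection{Boundary decay when $p\ge4$}

The next lemma is where the threshold enters. It says that near the boundary a solution fails, by a definite amount, to minimize $\fa(f,Jf)$ locally.

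\begin{lemma}\label{Lgain}
Let $p\ge4$ and $B=0$. Let $u$ be a regular solution in $B_{8r}$ with $\Phi(8r)\le2\Phi(r)$. There is a Lipschitz function $h$, with compact support in $D\cap(B_{4r}\setminus\overline{B_r})$, such that
\[
\fa(h,J(u+h))\le-c\,\Phi(r).
\]
\end{lemma}

\begin{proof}
We may assume $r=1$ and $\Phi(1)=1$. Put $\mathcal A=B_4\setminus\overline{B_1}$ and $\mathcal A'=B_3\setminus\overline{B_2}$. Since $\Omega$ is Lipschitz, $|\mathcal A'\setminus\Omega|\ge c$.

\smallskip
\noindent{\it Step 1: two facts about $u$.} Use \eqref{cac} with $s=2$ and a cutoff $\eta$ equal to $1$ on $B_2$ and $0$ outside $B_3$. It gives $c\le\|\nabla(\eta u)\|_2\le C\|u\|_{L^2(\mathcal A')}$. By \eqref{rh}, $u$ is bounded in $L^{2n/(n-2)}(B_3)$. Hence there is $c_1\in(0,1)$ with
\begin{equation}\label{big}
|\{|u|>c_1\}\cap\mathcal A'|\ge c_1.
\end{equation}
Next use \eqref{cac} with $s=2$ and $\eta=\eta_8\,(k+|u|)^{-\theta/2}$, where $k>0$ and $0<\theta\le1$. Since
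\[
|u|^2|\nabla\eta|^2\le2|u|^{2-\theta}|\nabla\eta_8|^2+\tfrac12\theta^2\eta^2|\nabla u|^2,
\]
the last term is absorbed if $\theta$ is fixed small enough. Thus $\int\eta^2|\nabla u|^2\le C$, and
\begin{equation}\label{small}
\int_{B_4\cap\{|u|\le2k\}}|\nabla u|^2\le Ck^\theta .
\end{equation}

\noindent{\it Step 2: the perturbation.} Let $0<2k\le l\le c_1$. Fix a unit vector $e$ and $\phi\in C_c^\infty(\mathcal A;[0,1])$ with $\phi=1$ on $\mathcal A'$. Choose a smooth open set $O$ with
\[
\{|u|\ge k\}\cap\supp\phi\subset O\Subset\{|u|>k/2\}\cap\mathcal A .
\]
Let $g=\phi e+g_0$, where $g_0\in W^{1,2}_0(O)$ is extended by zero and is chosen so that $\mathcal Lg=g$ in $O$. Then $g_0$ is Lipschitz. Testing with $g_0$ gives $\|g_0\|_{W^{1,2}}\le C$, independently of $O$.

Fix a Lipschitz $\beta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Define
\[
\psi=\beta(|u|/k)\,\beta(|g_0|)\,\phi e,\qquad h=k(g-\psi),\qquad T=J(u+h)-J(u-h).
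\]
Outside $O$ we have $\psi=\phi e=g$, so $h$ and $T$ vanish there. We may therefore test the equation for $g$ with $T$, and obtain
\begin{equation}\label{second}
\fa(h,T)=-\int\ip hT-k\int\ip\psi T-k\,\fa(\psi,T).
\end{equation}
The elementary inequality $\ip{Jx-Jy}{x-y}\ge\frac12(|x|^{p-2}+|y|^{p-2})|x-y|^2$ gives $\ip hT\ge|u|^{p-2}|h|^2$.

On the support of $\psi$ we have $|u|\le2k$ and $|h|\le3k$. There $|T|\le Ck^{p-1}$ and
\[
k|\nabla\psi|+k^{2-p}|\nabla T|\le C(k+|\nabla u|+k|\nabla g_0|).
\]
By \eqref{small}, the last two terms of \eqref{second} are at most $C_1k^{p-2+\theta}$. Since $p\ge4$, this is at most $C_1k^{2+\theta}$. On the set $G=\{|u|>l,\ |g|\ge\frac12\}\cap\mathcal A'$ we have $h=kg$. Hence
\begin{equation}\label{gain}
\fa(h,T)\le-k^2\big(\tfrac14l^{p-2}|G|-C_1k^\theta\big).
\end{equation}

\noindent{\it Step 3: choice of the levels.} We use De Giorgi's isoperimetric argument. Let $W=\{k/2<|u|\le l\}\cap\mathcal A'$. On $\{|u|\le k/2\}\cap\mathcal A'$ we have $|g|=1$. This set contains $\mathcal A'\setminus\Omega$, and also $\{\frac12<|g|<1\}\cap\mathcal A'\subset G\cup W$. The $L^1$ Poincar\'e inequality on $\mathcal A'$, applied to $\min\{1,(2-2|g|)_+\}$, gives
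\[
|\{|g|<\tfrac12\}\cap\mathcal A'|\le C\int_{G\cup W}|\nabla g|\le C(|G|+|W|)^{1/2}.
\]
By \eqref{big}, $c_1\le|G|+C(|G|+|W|)^{1/2}$. So $|G|+|W|\ge2c_2$, with $c_2>0$ independent of $k$ and $l$.

Set $l_1=c_1$. Given $l_i$, let $k_i$ be the largest number with $k_i\le l_i/2$ and $C_1k_i^\theta\le c_2l_i^{p-2}/8$, and set $l_{i+1}=k_i/2$. The corresponding sets $W_i$ are disjoint, so $|W_i|\le c_2$ for some $i\le1+|\mathcal A'|/c_2$. For this $i$, \eqref{gain} gives
\[
\fa(h,J(u+h))+\fa(-h,J(u-h))=\fa(h,T)\le-\tfrac18c_2k_i^2l_i^{p-2}\le-c.
\]
One of the functions $h$, $-h$ has the required property.
\end{proof}

\begin{proposition}\label{Pdec}
Let $p\ge4$. There are $\alpha\in(0,\frac12)$ and $K>0$ such that every null solution in $B_R$ satisfies
\[
\Phi(r)\le C(r/R)^\alpha\Phi(R),\qquad0<r\le R.
\]
\end{proposition}

\begin{proof}
First let $B=0$ and let $u$ be regular. Put $\Phi_i=\Phi(8^{-i}R)$, and call $i\ge1$ \emph{good} if $\Phi_{i-1}\le2\Phi_i$. Lemma \ref{Lgain} provides a function $h_i$ for each good $i$. These have disjoint supports in $D\cap B_{R/2}$. Let $h$ be the sum of those with $i\le N$. The equation gives $\fa(u,J(u+h_i)-Ju)=0$, so
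\[
0\le\fa(\eta_Ru+h,J(\eta_Ru+h))=\fa(\eta_Ru,J(\eta_Ru))+\sum_{i\le N\text{ good}}\fa(h_i,J(u+h_i)).
\]
By \eqref{crit}, the sum of the good $\Phi_i$ is at most $C\Phi_0$. The other terms satisfy $\Phi_i\le\frac12\Phi_{i-1}$ and can be absorbed in each partial sum. Thus $\sum_{i\ge0}\Phi_i\le C\Phi_0$.

The same argument in smaller balls gives $\sum_{i\ge j}\Phi_i\le C\Phi_j$ for all $j$. As in the hole-filling method, these tails then decay geometrically. So $\Phi(r)\le C(r/R)^{2\alpha}\Phi(R)$ for some $\alpha\in(0,\frac12)$. By Lemma \ref{Lapp}, this holds for all null solutions when $B=0$.

We add the drift by Campanato's comparison method. Put $E(r)=\int_{B_r}|\nabla u|^2$ and $b(\alpha)=n-2-\frac2p(n-2-\alpha)>0$. When $B=0$, the decay just proved, \eqref{loc} and Poincar\'e's inequality give $E(r)\le C(r/\rho)^{b(2\alpha)}E(\rho)$ for $r\le\rho\le R$.

In general, let $z\in W^{1,2}_0(\Omega\cap B_\rho)$ solve $\dv A\nabla z=-B\nabla u$. Hardy's inequality gives $\|\nabla z\|_2^2\le CK^2E(\rho)$, and $u-z$ is a null solution without drift. Hence
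\[
E(r)\le C\big((r/\rho)^{b(2\alpha)}+K^2\big)E(\rho).
\]
Fix a small ratio $\vartheta$, and then $K$, so that $E(\vartheta\rho)\le\vartheta^{b(\alpha)}E(\rho)$. Iterate this, and return to $\Phi$ using Poincar\'e's inequality and \eqref{loc}.
\end{proof}

\section{Extrapolation to the endpoint}\label{S4}

The real variable theorem used in \cite{S,DP2,DLP} gives only exponents strictly below that of the local estimate. We need a version that retains the endpoint. Its proof adapts the stopping time argument of Lerner \cite{L}.

\begin{lemma}\label{Lreal}
Let $1<q<p_1<\infty$ and $N>1$. Let $T$ be a nonnegative sublinear operator, bounded on $L^q(\partial\Omega;\C^m)$. Suppose that
\begin{equation}\label{hyp}
\|Tf\|_{L^{p_1,\infty}(\Delta)}\le C\sigma(\Delta)^{1/p_1}\sup_{\Delta'\supset\Delta}\Big(\fint_{\Delta'}(Tf)^q\,d\sigma\Big)^{1/q}
\end{equation}
whenever $\Delta$ is a surface ball and $f=0$ on $N\Delta$. If $\Omega$ is bounded, this is required only for small radii. Then $\|Tf\|_{L^{p_1,\infty}}\le C\|f\|_{L^{p_1,1}}$, and $\|Tf\|_p\le C_p\|f\|_p$ for $q\le p<p_1$, for all $f\in L^q$.
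\end{lemma}

\begin{proof}
The second assertion follows from the first by the Marcinkiewicz theorem. The space $L^{p_1,\infty}$ is normable. Splitting $f$ according to its dyadic size, it therefore suffices to prove $\|Tf\|_{L^{p_1,\infty}}\le C\sigma(E)^{1/p_1}$ when $|f|\le1_E$ and $E$ is bounded.

We use cubes in graph coordinates on $\partial\Omega$. For a cube $I$, let $\Delta_I\supset I$ be a surface ball of comparable size, and let $I^*\supset N\Delta_I$ be a fixed concentric dilate of $I$. Put $f_I=f1_{I^*}$ and $a_I=(\fint_{I^*}|f|^q)^{1/q}$. Let $M$ be the uncentered maximal operator. For $C_0$ large, the open set
\[
\{M(|f_I|^q+(Tf_I)^q)>C_0a_I^q\}
\]
has measure at most $\sigma(I)/2$. Call the maximal dyadic subcubes of $I$ contained in this set the \emph{successors} of $I$. On the rest of $I$ we have $Tf_I\le Ca_I$ a.e.

Let $P$ be a successor. Its dyadic parent contains a point outside the set. Hence $a_P\le Ca_I$, and the $L^q$ average of $Tf_I$ over any $\Delta'\supset\Delta_P$ is at most $Ca_I$. The same bound holds for $Tf_P$, by $L^q$ boundedness. Since $f_I-f_P=0$ on $P^*$, \eqref{hyp} gives $\|T(f_I-f_P)\|_{L^{p_1,\infty}(P)}\le Ca_I\sigma(P)^{1/p_1}$.

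The $p_1$-th power of the weak quasinorm is subadditive for disjointly supported functions. Consequently
\[
1_ITf_I\le F_I+\sum_P1_PTf_P,\qquad F_I=0\text{ off }I,\qquad\|F_I\|_{L^{p_1,\infty}}\le Ca_I\sigma(I)^{1/p_1}.
\]
Iterate this from a cube $I_0$, and let $\mathcal S$ be the family of cubes obtained. Then $Tf_{I_0}\le\sum_{I\in\mathcal S}F_I$ a.e.\ on $I_0$.

For $k\ge0$ let $\mathcal S_k$ consist of the $I\in\mathcal S$ with $2^{-k-1}<a_I\le2^{-k}$. By the maximal theorem their union has measure at most $C2^{kq}\sigma(E)$. The cubes of $\mathcal S_k$ with exactly $j$ strict ancestors in $\mathcal S_k$ are disjoint, and their total measure is at most $C2^{kq-j}\sigma(E)$. Since $q<p_1$,
\[
\|Tf_{I_0}\|_{L^{p_1,\infty}(I_0)}\le C\sum_{j,k\ge0}2^{-k}\big(2^{kq-j}\sigma(E)\big)^{1/p_1}\le C\sigma(E)^{1/p_1}.
\]
If $\Omega$ is unbounded, let $I_0$ increase to $\partial\Omega$. If it is bounded, cover $\partial\Omega$ by finitely many small cubes $I_0$. By \eqref{hyp}, the contribution of $T(f-f_{I_0})$ on $I_0$ is at most $C\|f\|_q\le C\sigma(E)^{1/p_1}$.
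\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The solution operator $f\mapsto u_f$ extends to $L^q$, and $Tf=\N(u_f)$ is sublinear and bounded on $L^q$. We verify \eqref{hyp}, with $p_1=p_*$ in case (i) and with some $p_1>p_*$ in case (ii). The theorem then follows from Lemma \ref{Lreal}, density and Fatou's lemma.

Let $\Delta=\Delta(Q,r)$ and let $\mathcal M$ be the supremum in \eqref{hyp}. Choose $R=Cr$ so that $B(x,\delta(x)/2)\subset B_{R/2}$ whenever $x\in\Gamma(P)$, $P\in\Delta$ and $\delta(x)\le r$. If $N$ is large and $f=0$ on $N\Delta$, then $u=u_f$ is a null solution in $B_{8R}$. To see this, approximate $f$ by smooth data vanishing on $\frac N2\Delta$, and apply \eqref{fub} and \eqref{loc} to differences of the solutions. The same two estimates give
\[
\Big(\fint_{B_{2R}}|u|^2\Big)^{1/2}\le C\mathcal M .
\]
Suppose $x\in\Gamma(P)$, $P\in\Delta$ and $\delta(x)>r$. Then $u_2(x)\le\N(u)$ on a surface ball of radius $a\delta(x)$ inside $\Delta(Q,C\delta(x))$, so $u_2(x)\le C\mathcal M$. It remains to estimate the maximal function $\N^r(u)$, in which only points with $\delta(x)\le r$ are used.

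(i) Take $\psi$ from Proposition \ref{Pcap}. Then $\N^r(u)\le k+\N(\psi)$ on $\Delta$. By \eqref{Nsob}, for every $k>0$,
\[
\sigma\big(\Delta\cap\{\N^r(u)>2k\}\big)\le C\big(k^{-p_0}R^{n-2}\mathcal M^{p_0}\big)^{\frac{n-1}{n-2}}=CR^{n-1}(\mathcal M/k)^{p_*}.
\]

(ii) Let $\gamma=(n-2-\alpha)/p_0$. Since $p_*=p_0+p_0/(n-2)$, we can fix $s\in[2,p_0)$ with $p_1:=s+1/\gamma>p_*$. Fix $K$ so that Proposition \ref{Pdec} holds, and \eqref{loc} holds for this $s$. Apply Proposition \ref{Pdec} at the boundary point nearest to $x$. For the points $x$ used in $\N^r(u)$ on $\Delta$ it gives $u_2(x)\le C(R/\delta(x))^\gamma\mathcal M$, and so
\[
u_2(x)^{p_1}\le C\mathcal M^{1/\gamma}R\,\delta(x)^{-1}u_2(x)^s .
\]
Now apply \eqref{fub} to $\delta^{-1/s}u1_{B_{R/2}}$, and then \eqref{loc}:
\[
\int_\Delta\N^r(u)^{p_1}d\sigma\le C\mathcal M^{1/\gamma}R\int_{\Omega\cap B_{R/2}}|u|^s\delta^{-2}\le CR^{n-1}\mathcal M^{p_1}.\qedhere
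\]
\end{proof}

\section{Failure of the strong estimate when $p_0<4$}\label{S5}

Fix $p\in(2,4)$, so that $\tau=1-2/p\in(0,\frac12)$. As in the examples of De Giorgi \cite{DG} and Frehse \cite{F}, we prescribe a singular solution $u$ and then find the coefficients. Here $J_pu$ will also solve the adjoint system. The direction of $u$ will oscillate in all tangential variables at once. In high dimension this lets the principal part imitate lower order terms, with errors of size
\[
\epsilon=n^{-1/2}.
\]
Unless stated otherwise, \emph{constants in this section depend only on $p$, and not on $n$}.

We write $x=(x',t)\in\R^d\times(0,\infty)$, where $d=n-1$, and $r=|x|$. The Laplacian is $\triangle$, and $\nabla'$, $\dv'$ act in $x'$. An $m\times n$ matrix $\xi$ has columns $\xi_k$ and operator norm $\|\xi\|$. Thus $|\xi|\le\|\xi\|/\epsilon$. Divergences of matrices are $\dv\xi=\sum_k\partial_k\xi_k$.

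\subsection{The coefficients}

Define
\begin{gather*}
\varrho=t\,r^{-n/2},\qquad\mu=\varrho^{1-\tau},\qquad\nu=\varrho^{1+\tau},\qquad\kappa=\frac1t+\frac nr,\qquad\ell=\log\kappa,\\
X=\nabla\log\varrho=\frac{e_n}t-\frac n2\frac x{r^2},\qquad b=-\tau n\frac x{r^2}.
\end{gather*}
By homogeneity, $\dv(\varrho^2b)=0$. Differentiation shows that each of the fields $Y=X_ne_n$, $\partial_t\ell\,e_n$, $\nabla\ell$, $b$, $b_ne_n$ satisfies
\begin{equation}\label{slow}
|Y|\le C\kappa,\qquad\|\nabla Y\|+|\dv Y|\le C\kappa^2,
\end{equation}
and that
\begin{equation}\label{slow2}
|X|\le\kappa,\qquad|\nabla'\log\varrho|\le n/r,\qquad|\nabla'\ell|\le1/r,\qquad|\nabla'X_n|+|\nabla'\partial_t\ell|\le C\kappa/r.
\end{equation}

Let $\R^m=V_1\oplus\dots\oplus V_d$ with $V_k=\R^4$. For $j\in\mathbb Z$, let $\varphi_j(x')\in\R^m$ have $V_k$-component
\[
d^{-1/2}(\cos e^jx_k,\sin e^jx_k,0,0)\quad(j\text{ even}),\qquad d^{-1/2}(0,0,\cos e^jx_k,\sin e^jx_k)\quad(j\text{ odd}).
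\]
Then $|\varphi_j|=1$ and $\triangle\varphi_j=-e^{2j}\varphi_j$. Fix a real $\chi\in C_c^\infty(-1,1)$ with $\sum_j\chi(\cdot-j)^2=1$. For $\iota=0,1$, with $\chi^{(0)}=\chi$ and $\chi^{(1)}=\chi'$, put
\[
\omega^\iota=\sum_j\chi^{(\iota)}(\ell-j)\varphi_j,\qquad\Theta^\iota=\sum_j\chi^{(\iota)}(\ell-j)e^{-2j}\nabla\varphi_j,\qquad\pi_\iota(\xi)=\ip\xi{\Theta^\iota}.
\]
Write $\omega=\omega^0$. At each point at most two consecutive indices contribute, and they satisfy $e^j\approx\kappa$. Therefore $|\omega|=1$, $\Theta^\iota_n=0$, and for $k\le d$, $i\le n$,
\begin{equation}\label{orth}
\ip{\Theta_k^\iota}\omega=0,\qquad\ip{\Theta^0_k}{\partial_i\omega}=\delta_{ik}/d,\qquad\ip{\Theta^1_k}{\partial_i\omega}=0.
\end{equation}
The last identity uses $\sum_j(\chi\chi')(\cdot-j)=0$. The columns $\partial_k\varphi_j$ and $\Theta^\iota_k$ take values in the mutually orthogonal spaces $V_k$. For a matrix with orthogonal columns, the operator norm is the largest column length. Hence
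\begin{equation}\label{fast}
\kappa\|\Theta^\iota\|+\max_k|\nabla\Theta_k^\iota|\le C\epsilon,\qquad|\dv\Theta^\iota+\omega^\iota|\le\frac{C\epsilon}{r\kappa},\qquad\|\nabla\omega-\omega^1\otimes\nabla\ell\|\le C\epsilon\kappa .
\end{equation}
In particular $|\Theta^\iota|\le C/\kappa$ and $|\nabla\omega|\le C\kappa$.

For a vector field $Y$, let $\mathcal C_\iota[Y]$ be the matrix with columns
\[
\mathcal C_\iota[Y]_k=\sum_i\partial_i(Y_i\Theta^\iota_k-Y_k\Theta^\iota_i)=(\dv Y)\Theta_k^\iota+(Y\cdot\nabla)\Theta_k^\iota-\sum_i\partial_iY_k\,\Theta_i^\iota-Y_k\dv\Theta^\iota .
\]
It is divergence free, by antisymmetry. By \eqref{fast},
\begin{equation}\label{curl}
\begin{split}
\|\mathcal C_\iota[Y]-\omega^\iota\otimes Y\|&\le C\epsilon\big(|Y|+\kappa^{-1}\|\nabla Y\|+\kappa^{-1}|\dv Y|\big),\\
|\mathcal C_\iota[Y]_n-Y_n\omega^\iota|&\le C\epsilon\kappa^{-1}\big(|\nabla'Y_n|+|Y_n|/r\big).
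\end{split}
\end{equation}
By \eqref{orth}, $\ip{\mathcal C_\iota[Y]_k}\omega=-\sum_i\ip{Y_i\Theta^\iota_k-Y_k\Theta^\iota_i}{\partial_i\omega}$. This vanishes for $\iota=1$. For $\iota=0$ it equals $(1-1/d)Y_k$ if $k\le d$, and $Y_n$ if $k=n$.

Now set $u=\mu\omega$ and $w=\nu\omega=J_pu$. With $\widetilde Y=\frac d{d-1}(b-b_ne_n)+(b_n+(1-\tau)X_n)e_n$, define the divergence free matrices
\[
\Sigma=\mathcal C_0[\partial_t\mu\,e_n]+\mathcal C_1[\mu\,\partial_t\ell\,e_n],\qquad\widetilde\Sigma=\mathcal C_0[\nu\widetilde Y]-\mathcal C_1[\nu\nabla\ell].
\]
The preceding computation gives the first identity below, and its divergence is the second:
\begin{equation}\label{flux}
\ip u{\widetilde\Sigma_k}-\ip{\Sigma_k}w=\varrho^2b_k,\qquad\ip{\nabla u}{\widetilde\Sigma}=\ip\Sigma{\nabla w}.
\end{equation}
Since $\partial_tu=\partial_t\mu\,\omega+\mu\,\partial_t\ell\,\omega^1$, the bounds \eqref{slow}, \eqref{slow2} and \eqref{curl} give
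\begin{equation}\label{sig}
\frac{\|\Sigma-\partial_tu\otimes e_n\|}\mu+\Big\|\frac{\widetilde\Sigma}\nu-\omega\otimes\widetilde Y+\omega^1\otimes\nabla\ell\Big\|\le C\epsilon\kappa,\qquad\frac{|\Sigma_n-\partial_tu|}\mu\le\frac{Cn}r .
\end{equation}

Put $\beta=\nabla\ell+\partial_t\ell\,e_n$. For complex matrices $\xi,\zeta$ let $\xi^-=\xi-\pi_0(\xi)\nabla u/\mu$ and $\zeta^+=\zeta-\pi_0(\zeta)\nabla w/\nu$. We define a smooth real tensor $A_0$ by
\begin{equation}\label{A0}
\begin{split}
\ip{A_0\xi}\zeta={}&\ip{\xi^-}{\zeta^+}+\frac{\pi_0(\xi)}\mu\ip\Sigma\zeta+\frac{\overline{\pi_0(\zeta)}}\nu\ip{\xi^-}{\widetilde\Sigma}\\
&+\Big(\ip{\xi^-}{\omega\otimes\beta}+(\beta\cdot\nabla\ell)\pi_1(\xi)\Big)\overline{\pi_1(\zeta)} .
\end{split}
\end{equation}
By \eqref{orth}, $\pi_0(\nabla u)=\mu$, $\pi_0(\nabla w)=\nu$ and $\pi_1(\nabla u)=\pi_1(\nabla w)=0$. Together with \eqref{flux}, this gives
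\begin{equation}\label{sol}
A_0\nabla u=\Sigma,\qquad A_0^*\nabla w=\widetilde\Sigma .
\end{equation}
Taking $\zeta$ with only its last column nonzero, we find $(A_0\xi)_n=\xi_n+\pi_0(\xi)(\Sigma_n-\partial_tu)/\mu$. Thus, by \eqref{fast} and \eqref{sig},
\begin{equation}\label{row}
|A_0\xi|\le C|\xi|,\qquad|(A_0\xi)_n-\xi_n|\le C\frac{nt}r|\xi| .
\end{equation}

\subsection{Ellipticity and dissipativity}

Let $\fa_0$ be the form of $A_0$. Decompose $f,g\in C^1_c(\R^n_+;\C^m)$ as $f=\alpha\omega+h$ and $g=\tilde\alpha\omega+\tilde h$, with $h,\tilde h$ pointwise orthogonal to $\omega$. Put
\begin{gather*}
P=\mu\nabla(\alpha/\mu),\qquad\tilde P=\nu\nabla(\tilde\alpha/\nu),\\
S=|P|+|\nabla h|+\kappa|h|,\qquad E=\epsilon S+\kappa\sum_{\iota=0,1}|\pi_\iota(\nabla h)-\ip h{\omega^\iota}|,
\end{gather*}
and define $\tilde S,\tilde E$ in the same way from $\tilde P,\tilde h$.

\begin{lemma}\label{Lrep}
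For each $t>0$ we have $\int_{\R^d}E^2dx'\le C\epsilon^2\int_{\R^d}S^2dx'$, and likewise for $\tilde E,\tilde S$. Moreover,
\begin{equation}\label{rep}
\fa_0(f,g)=\int\Big(\ip P{\tilde P}+(b\cdot P)\overline{\tilde\alpha}+\ip{\nabla h}{\nabla\tilde h}\Big)+\mathcal R,\qquad|\mathcal R|\le C\int(E\tilde S+S\tilde E).
\end{equation}
\end{lemma}

\begin{proof}
Let $W_k=\kappa\ip h{\Theta^\iota_k}$ for $k\le d$. By \eqref{fast} and the orthogonality of the $V_k$,
\[
\big|\dv'W-\kappa(\pi_\iota(\nabla h)-\ip h{\omega^\iota})\big|+|\nabla'W|\le C\epsilon(|\nabla h|+\kappa|h|).
\]
Plancherel's theorem gives $\|\dv'W\|_{L^2(\R^d)}\le\|\nabla'W\|_{L^2(\R^d)}$, with constant one. This proves the first assertion.

Write $\nabla f=\frac\alpha\mu\nabla u+\xi$ and $\nabla g=\frac{\tilde\alpha}\nu\nabla w+\zeta$, where $\xi=\omega\otimes P+\nabla h$ and $\zeta=\omega\otimes\tilde P+\nabla\tilde h$. By \eqref{sol},
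\[
\ip{A_0\nabla f}{\nabla g}=\frac\alpha\mu\ip\Sigma{\nabla g}+\frac{\overline{\tilde\alpha}}\nu\ip\xi{\widetilde\Sigma}+\ip{A_0\xi}\zeta .
\]
Integrate by parts to remove the derivative from $g$ in the first term and from $h$ in the second. By \eqref{flux},
\begin{equation}\label{parts}
\fa_0(f,g)=\int(b\cdot P)\overline{\tilde\alpha}-\mu^{-1}\ip{\Sigma P}{\tilde h}-\nu^{-1}\ip h{\widetilde\Sigma\tilde P}+\ip{A_0\xi}\zeta .
\end{equation}

Let $\equiv$ denote equality up to $O(E\tilde S+S\tilde E)$. By \eqref{orth}, $\pi_\iota(\xi)=\pi_\iota(\nabla h)$. So $\kappa|\pi_0(\xi)|+\kappa|\pi_1(\xi)-\ip h{\omega^1}|\le E$, and similarly for $\zeta$. Differentiating $\ip h\omega=0$ and using \eqref{fast}, we get
\[
\ip\xi{\omega\otimes\beta}=\beta\cdot P-(\beta\cdot\nabla\ell)\ip h{\omega^1}+O(\kappa E).
\]
Thus \eqref{A0} gives $\ip{A_0\xi}\zeta\equiv\ip\xi\zeta+(\beta\cdot P)\ip{\omega^1}{\tilde h}$, where
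\[
\ip\xi\zeta=\ip P{\tilde P}+\ip{\nabla h}{\nabla\tilde h}-\ip{(\nabla\omega)P}{\tilde h}-\ip h{(\nabla\omega)\tilde P}.
\]
Finally, by \eqref{fast} and \eqref{sig},
\[
\ip{(\Sigma/\mu+\nabla\omega)P}{\tilde h}\equiv(\beta\cdot P)\ip{\omega^1}{\tilde h},\qquad\ip h{(\widetilde\Sigma/\nu+\nabla\omega)\tilde P}\equiv0 .
\]
The mixed terms in \eqref{parts} therefore cancel up to the stated error.
\end{proof}

\begin{lemma}\label{Lthree}
If $n$ is large, then for all $f\in C_c^\infty(\R^n_+;\C^m)$,
\begin{align}
\re\fa_0(f,J_pf)&\ge0,\label{e1}\\
\re\fa_0(f,f)&\ge c\int|\nabla f|^2,\label{e2}\\
\re\fa_0(f,tf)&\ge c\int t|\nabla f|^2-C\epsilon\int|f|^2/t.\label{e3}
\end{align}
\end{lemma}

\begin{proof}
We use the formula
\begin{equation}\label{lap}
\frac{\triangle(t^ar^{-\gamma})}{t^ar^{-\gamma}}=\frac{a(a-1)}{t^2}+\frac{\gamma(\gamma-n+2-2a)}{r^2}.
\end{equation}
Put $Z=\nabla\log(t^{1/2}r^{-n/2})=X-e_n/(2t)$. The classical ground state substitution gives, for scalar or vector $h\in C^1_c(\R^n_+)$,
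\begin{equation}\label{hardy}
\int|\nabla h|^2=\int|\nabla h-h\otimes Z|^2+H|h|^2,\qquad H=\frac1{4t^2}+\frac{n(n-2)}{4r^2}.
\end{equation}
Note that $|X|^2=t^{-2}+\frac14n(n-4)r^{-2}\le4H$ and $\kappa^2\le CH$.

\smallskip
\noindent{\it Proof of \eqref{e1}.} Take $g=J_pf$. Write $v=|f|^{p/2-1}f=\alpha_0\omega+h_0$ with $h_0\perp\omega$, so that $f=|v|^{-\tau}v$ and $g=|v|^\tau v$. We compute on $\{v\ne0\}$, since the integrands vanish a.e.\ elsewhere. Put
\[
P_0=\nabla\alpha_0-\alpha_0X,\qquad G=\nabla h_0-h_0\otimes Z,\qquad y=\nabla\log\frac{|v|}\varrho,\qquad z=\frac{|h_0|^2}{|v|^2}\frac{e_n}{2t}.
\]
Then $|v|^2(y_k+z_k)=\re\big(\overline{\alpha_0}(P_0)_k+\ip{G_k}{h_0}\big)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
|v|^2|y+z|^2\le|P_0|^2+|G|^2 .
\end{equation}
We also have
\begin{align*}
|v|^\tau P&=P_0-\tau\alpha_0y,&|v|^\tau\nabla h&=\nabla h_0-\tau h_0\otimes(X+y),\\
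|v|^{-\tau}\tilde P&=P_0+\tau\alpha_0y,&|v|^{-\tau}\nabla\tilde h&=\nabla h_0+\tau h_0\otimes(X+y).
\end{align*}
Define $S_0,E_0$ from $P_0,h_0$ as before. By \eqref{cs}, $|v||y|\le CS_0$. Using $\kappa\|\Theta^\iota\|\le C\epsilon$, we obtain
\[
|v|^\tau S+|v|^{-\tau}\tilde S\le CS_0,\qquad|v|^\tau E+|v|^{-\tau}\tilde E\le CE_0 .
\]
The first assertion of Lemma \ref{Lrep} holds for $E_0,S_0$ with the same proof. Hence, by \eqref{hardy},
\[
|\mathcal R|\le C\epsilon\int S_0^2\le C\epsilon\int|P_0|^2+|\nabla h_0|^2 .
\]

The functions $\re(b\cdot P_0)\overline{\alpha_0}$ and $|v|^2b\cdot y$ equal $\frac12\varrho^2b\cdot\nabla(|\alpha_0|^2/\varrho^2)$ and $\frac12\varrho^2b\cdot\nabla(|v|^2/\varrho^2)$. Both have integral zero, so $\re\int(b\cdot P)\overline{\tilde\alpha}=\tau\int|h_0|^2\,b\cdot y$. Since $b-2\tau X=-2\tau e_n/t$, the real part of the main term in \eqref{rep} is
\[
\int|P_0|^2+|\nabla h_0|^2-\tau^2|X|^2|h_0|^2-\tau^2|v|^2\big(|y|^2+4y\cdot z\big).
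\]
Now $|y|^2+4y\cdot z=\frac43|y+z|^2-\frac13|y-2z|^2$. By \eqref{hardy} and \eqref{cs}, the integral is at least
\[
\int\big(1-\tfrac43\tau^2\big)\big(|P_0|^2+|G|^2\big)+(1-4\tau^2)H|h_0|^2\ \ge\ (1-4\tau^2)\int|P_0|^2+|\nabla h_0|^2 .
\]
The factor $1-4\tau^2$ is positive because $p<4$. So $\mathcal R$ is absorbed when $n$ is large.

\smallskip
\noindent{\it Proof of \eqref{e2} and \eqref{e3}.} The first two terms in \eqref{rep} integrate to $\int(\mathcal H\alpha)\overline{\tilde\alpha}$, where
\[
\mathcal H=-\triangle-\frac{2\tau}t\partial_t+\frac{\tau(1-\tau)}{t^2}-\frac{(1-\tau^2)n^2}{4r^2}.
\]
Indeed, the first order coefficient is $b-2\tau X$, and the potential is determined by $\mathcal H\mu=0$ and \eqref{lap}. Note also that
\[
|\nabla f|\le|\nabla\alpha|+C\kappa|\alpha|+|\nabla h|,\qquad S\le C(|\nabla f|+\kappa|f|),\qquad\tilde S\le C(|\nabla g|+\kappa|g|).
\]

For $g=f$, the real part of the main term is
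\[
\int|\nabla\alpha|^2+|\nabla h|^2-\Big(\frac{\tau^2}{t^2}+\frac{(1-\tau^2)n^2}{4r^2}\Big)|\alpha|^2 .
\]
For large $n$ the bracket is at most $(1-c)H$. By \eqref{hardy}, the integral is then at least $c\int(|\nabla f|^2+\kappa^2|f|^2)$. This absorbs $\mathcal R$ and proves \eqref{e2}.

For $g=tf$, the real part of the main term is
\[
\int t\Big(|\nabla\alpha|^2+|\nabla h|^2+\frac{\tau(1-\tau)}{t^2}|\alpha|^2-\frac{(1-\tau^2)n^2}{4r^2}|\alpha|^2\Big).
\]
The identity $\dv(tx/r^2)=(n-1)t/r^2$ yields the Hardy inequality
\[
\frac{(n-1)^2}4\int\frac{t|\alpha|^2}{r^2}\le\int t|\nabla\alpha|^2 .
\]
So for large $n$ the main term is at least $c\int t(|\nabla\alpha|^2+\kappa^2|\alpha|^2+|\nabla h|^2)\ge c\int t|\nabla f|^2$. By Lemma \ref{Lrep} and the same Hardy inequality for $f$,
\[
|\mathcal R|\le C\epsilon\int t\big(|\nabla f|^2+\kappa^2|f|^2\big)\le C\epsilon\int\big(t|\nabla f|^2+|f|^2/t\big).
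\]
This proves \eqref{e3}.
\end{proof}

\subsection{Solvability in $L^2$}

By \eqref{row}, the last row of $A_0$ is close to that of the identity near the boundary, away from the origin. The usefulness of such a structure for the Dirichlet problem is known from \cite{AMM,DHM}. We give a direct proof, since we need to follow the dependence on $n$.

\begin{lemma}\label{LL2}
Suppose that a tensor $A$ satisfies \eqref{row}, \eqref{e2} and \eqref{e3}, with constants independent of $n$. If $n$ is large, the $L^2$ Dirichlet problem for $\dv A\nabla$ in $\R^n_+$ is solvable.
\end{lemma}

\begin{proof}
By density we may assume $\hat f\in C_c^\infty(\R^d\setminus\{0\})$. Let $\Pi_t$ be the Fourier multiplier $\phi(t|\nabla'|)$, where $\phi$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Then $F(\cdot,t)=\Pi_tf$ vanishes for large $t$, and $\int t|\nabla F|^2\le C\|f\|_2^2$ by Plancherel's theorem.

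For large $T$, choose $z\in W^{1,2}_0(\R^d\times(0,T))$ so that $U=F+z$ solves the system in this strip. The quantities $I=\int t|\nabla z|^2$ and $I'=\int|z|^2/t$ are finite. Since $\fa(z,tz)=-\fa(F,tz)$, \eqref{e3} gives
\begin{equation}\label{II}
cI\le C\epsilon I'+C\|f\|_2(I+I')^{1/2}.
\end{equation}

Let $G=A\nabla U$, and let $G'$ consist of its first $d$ columns. The equation gives
\[
\partial_t(U-tG_n)=(\partial_tU-G_n)+t\dv'G' .
\]
By \eqref{row} and the dual of Hardy's inequality $\|g/|x'|\|_2\le\frac2{d-2}\|\nabla'g\|_2$, the right side has $\dot H^{-1}(\R^d)$ norm at most $Ct\|\nabla U(\cdot,t)\|_2$. Also $U-tG_n\to f$ in $L^2(\R^d)$ along a sequence $t\to0$. Write
\[
z=(1-\Pi_t)U+t\,\Pi_tG_n+\Pi_t(U-tG_n-f).
\]
Plancherel's theorem now gives, for a.e.\ $t<T$,
\[
\|z(\cdot,t)\|_2\le Ct\|\nabla U(\cdot,t)\|_2+\frac Ct\int_0^ts\|\nabla U(\cdot,s)\|_2\,ds .
\]
Averaging over $(0,t)$ is bounded on $L^2(dt/t)$, so $I'\le C(I+\|f\|_2^2)$. For large $n$, this and \eqref{II} imply $I'\le C\|f\|_2^2$.

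As $T\to\infty$, the functions $U$ converge in energy to the energy solution $u_f$. Hence $\int|u_f-F|^2/t\le C\|f\|_2^2$. Finally, \eqref{fub} and the bound $\N(F)\le C_nMf$ give $\|\N(u_f)\|_2\le C_n\|f\|_2$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

It remains to make sure that some boundary datum produces the singularity. We do this by a small change of $A_0$ in the interior.

Fix a nonzero real $f\in C_c^\infty(\R^d\setminus\{0\})$ and an extension $F\in C_c^\infty(\R^n\setminus\{0\})$. Let $U_0$ be the energy solution for $A_0$ with datum $f$. It is smooth in $\R^n_+$ and nonconstant, while $\nabla w$ vanishes nowhere. So there is a constant real tensor $T$, within $1/8$ of the identity in operator norm, such that $\ip{T\nabla U_0}{\nabla w}\ne0$ at some point. Let $A_1=\phi T$, where $0\le\phi\le1$ is a smooth bump supported close to that point. Then the form $\fa_1$ of $A_1$ satisfies $\fa_1(U_0,w)\ne0$.

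Put $A_\theta=A_0+\theta A_1$. The integrands of $\mathcal Q_2$ and $\mathcal Q_p$ for $A_1$ are nonnegative, because $1-\tau^2>(1+\tau)^2/8$. Hence $A_\theta$ satisfies \eqref{e1} and \eqref{e2} for all $\theta\ge0$. If $\theta\le\epsilon$ and $\theta\le t/r$ on $\supp\phi$, it also satisfies \eqref{row} and \eqref{e3}, with constants independent of $n$. For large $n$, Lemma \ref{LL2} gives (ii), and Lemma \ref{Ldiss} shows that the critical exponent of $A_\theta$ is at least $p$.

From now on $n$ is fixed, and constants may depend on it. Let $U=U_\theta$ be the energy solution for $A_\theta$ with datum $f$. For small $\rho$, let $\eta$ be a standard cutoff equal to $0$ on $B(0,\rho)$ and $1$ outside $B(0,2\rho)$. The function $w$ vanishes on $\{t=0\}\setminus\{0\}$ and satisfies
\[
|w|+r|\nabla w|\le Cr^{-(n-2)/p'} .
\]
Since $p'<2$, we have $\eta w\in\dot W^{1,2}_0(\R^n_+)$. The equations for $U$ and $w$ give $\fa_0(U,\eta w)+\theta\fa_1(U,w)=0$ and $\fa_0(\eta U-F,w)=0$. Thus
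\begin{equation}\label{green}
\fa_0(\eta U,w)-\fa_0(U,\eta w)=\fa_0(F,w)+\theta\,\fa_1(U_\theta,w).
\end{equation}
The right side does not depend on $\rho$. It is nonzero for all small $\theta>0$, because $\fa_1(U_\theta,w)\to\fa_1(U_0,w)\ne0$. Fix such a $\theta$ and set $A=A_\theta$.

On the left of \eqref{green} only terms containing $\nabla\eta$ survive. By \eqref{loc} and \eqref{fub},
\[
c\le\frac C\rho\int_{\rho<r<2\rho}\big(|U||\nabla w|+|\nabla U||w|\big)\le C\rho^{(n-2)/p}\fint_{\Delta(0,C\rho)}\N(U)\,d\sigma
\]
for all small $\rho$. Let $\bar p=p(n-1)/(n-2)$. The averaged decreasing rearrangement of $\N(U)$ then satisfies $\N(U)^{**}(y)\ge cy^{-1/\bar p}$ for small $y>0$. So $\N(U)\notin L^{\bar p,s}$ for every $s<\infty$.

If the critical exponent of $A$ exceeded $p$, then (ii) and \cite[Theorem 1.2]{DLP} would give $\N(U)\in L^{\bar p}$. Hence it equals $p$, and $\bar p=p_*$. This proves (i) and (iii). \qed

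\section{Application to periodic homogenization}\label{S6}

Let $A$ be a real, symmetric, periodic, H\"older continuous tensor on $\R^n$ satisfying the Legendre condition. Let $\Omega$ be a bounded Lipschitz domain with connected boundary. For $\epsilon>0$, let $u_\epsilon$ be the energy solution of $\dv(A(x/\epsilon)\nabla u_\epsilon)=0$ in $\Omega$ with datum $f$. Kenig and Shen \cite{KS} proved that $\|\N(u_\epsilon)\|_2\le C\|f\|_2$ uniformly in $\epsilon$. This was extrapolated to an open range of exponents in \cite[Section 6]{DLP}. We can now include the endpoint.

\begin{corollary}
Let $p_0$ be the critical exponent of the integral $p$-ellipticity condition for $A$ on $\R^n$, and suppose $p_0<\infty$. Then
\[
\|\N(u_\epsilon)\|_{L^{p_*,\infty}(\partial\Omega)}\le C\|f\|_{L^{p_*,1}(\partial\Omega)} .
\]
If $p_0\ge4$, there is $p_1>p_*$ such that $\|\N(u_\epsilon)\|_p\le C_p\|f\|_p$ for $2\le p<p_1$. The constants and $p_1$ are independent of $\epsilon$.
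\end{corollary}

\begin{proof}
Inequality \eqref{diss} on $\R^n$ is invariant under dilations. It therefore holds with $p=p_0$ for each $A(\cdot/\epsilon)$ on $\Omega$, with the same $\lambda$. The proof of Theorem \ref{T1} uses only this inequality, the bound $\Lambda$, the domain and the constant in the $L^2$ estimate.
\end{proof}

\end{document}
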